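\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\cat}{{}^\smallfrown}
\def\tp{\operatorname{tp}}
\def\lex{\operatorname{lex}}

\title{Kim-forking in NATP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
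We show that Kim-forking and Kim-dividing over a model can differ in an NATP theory, even for complete types.
\end{abstract}
\maketitle

Over a model, Kim-forking is the same as Kim-dividing in every NSOP$_1$ theory \cite{KR20}, and also in every NTP$_2$ theory, where both notions agree with ordinary dividing \cite{CK12}. Much of the theory of independence in either class rests on this equality, because it supplies the extension property. The NATP theories \cite{AK24} include both classes and are closed under many standard constructions \cite{AKL23},\cite{AKLL25},\cite{Chi26}, which makes them a candidate for a common setting. A basic open problem about this candidate has been whether the equality survives in it.

The equality is known for NBTP theories \cite{KrR24}, and more generally for theories without the comb tree property (\cite{Mut26} for coheirs, then \cite{KL25},\cite{Han23}). For NATP itself there are two results that come close. J.~Kim and H.~Lee \cite{KL25} proved that a formula which Kim-forks over a model quasi-divides over it, and they left open whether one Morley sequence can always witness all instances of Kim-dividing with a given parameter. Hanson \cite{Han23} proved that strongly bi-invariant types yield such sequences, but these types need not exist.

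We settle the problem in the negative. Namely, we construct an $\omega$-categorical NATP theory in which, over every countable model $M$, some complete type $p\in S(Mb)$ Kim-forks over $M$ although it does not even divide over $M$. In particular the witnesses sought in \cite{KL25} need not exist.

The main work is to prove that the theory is NATP. In outline, our proof resembles the argument with which B.~Kim, J.~Kim and H.~Lee \cite{KKL24} prove existence for Kim-forking in NSOP$_1$ theories. From an indiscernible tree they read off an array with a consistent column and inconsistent rows. Such an array alone is no contradiction. Their point is that the tree also makes the rows independent enough for Kim's lemma to apply. Like them, we read off such an array, in our case from an antichain tree. What our tree provides is a single trunk lying below infinitely many rows. A pigeonhole argument then finds a row which is independent from a realization of the column, and an amalgamation lemma takes the place of Kim's lemma.

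In \S\ref{intro} we fix terminology and quote the facts we need. In \S\ref{prelim} we define the theory and prove three lemmas about indiscernibles in it. In \S\ref{mainsec} we show that it is NATP and prove the main theorem. Some remarks and questions are gathered in \S\ref{discussion}.

\section{Introduction}\label{intro}

Sets, tuples and models are small and are taken from a monster model $\CM$ of a complete theory. We write $\la A\ra$ for the substructure generated by $A$. Sequences $I_i$ are {\em mutually indiscernible} if each is indiscernible over the union of the others.

\begin{definition}\label{kimdef}
Let $M$ be a model.
\be
\item A formula $\varphi(x,a_0)$ {\em Kim-divides} over $M$ if $\{\varphi(x,a_n)\mid n<\omega\}$ is inconsistent for some Morley sequence $(a_n\mid n<\omega)$ over $M$ in a global $M$-invariant type. A type Kim-divides if it implies such a formula.
\item A formula or a type {\em Kim-forks} over $M$ if it implies a finite disjunction of formulas, each of which Kim-divides over $M$.
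\item An $M$-indiscernible sequence $(a_n\mid n<\omega)$ is a {\em witness of Kim-dividing} for $\tp(a_0/M)$ if $\{\varphi(x,a_n)\mid n<\omega\}$ is inconsistent whenever $\varphi(x,y)\in\CL(M)$ and $\varphi(x,a_0)$ Kim-divides over $M$.
\ee
\end{definition}

\begin{remark}\label{variants}
Some authors allow only coheirs in Definition \ref{kimdef}(1), and others, as in \cite{KKL24}, allow all nonforking Morley sequences. The choice will not matter. When we show that a formula Kim-divides we use a coheir, and when we show that a type does not Kim-divide we consider every indiscernible sequence.
\end{remark}

\begin{definition}\cite{AK24}
A formula $\varphi(x,y)$ has the {\em antichain tree property} (ATP) if there are tuples $(a_\eta\mid\eta\in2^{<\omega})$ such that for $Y\subseteq2^{<\omega}$, the set $\{\varphi(x,a_\eta)\mid\eta\in Y\}$ is consistent iff $Y$ is an antichain. A theory is {\em NATP} if no formula has ATP.
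\end{definition}

The map $\eta\mapsto1^{\eta(0)}01^{\eta(1)}0\cdots$ embeds the partial order $\omega^{<\omega}$ into $2^{<\omega}$. Hence a witness of ATP can be indexed by $\omega^{<\omega}$ as well. We call $(a_\eta\mid\eta\in\omega^{<\omega})$ {\em str-indiscernible} if the type of a tuple of its members depends only on the quantifier-free type of their indices in the language $\{\unlhd,\wedge,<_{\lex}\}$. The modeling theorem for such trees \cite{TT12},\cite{KKS14} gives the following (see also \cite{AKL23}).

\begin{fact}\label{modeling}
If $\varphi(x,y)$ has ATP, then there is a str-indiscernible $(a_\eta\mid\eta\in\omega^{<\omega})$ such that $\{\varphi(x,a_\eta)\mid\eta\in Y\}$ is consistent for every antichain $Y$, while $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$ is inconsistent whenever $\eta\lhd\nu$.
\end{fact}

\begin{fact}\cite[Chapter 7]{Hod93}\label{fraisse}
Let $\CK$ be a uniformly locally finite Fra\"iss\'e class in a finite language. Then the theory of its limit is $\omega$-categorical and eliminates quantifiers. Consequently, suppose that all finitely generated substructures of a small structure $U$ are in $\CK$, and that $N$ is a common substructure of $U$ and of the monster model. Then $U$ embeds into the monster model over $N$.
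\end{fact}

A {\em meet-tree} is a partial order in which the elements below any given element form a chain, and any two elements $u,v$ have a greatest lower bound $u\wedge v$. We allow it to be empty. On $\{v\mid v>u\}$ the relation $v\wedge v'>u$ is an equivalence relation, whose classes are the {\em cones} at $u$. A meet-tree is {\em binary} if there are at most two cones at each element.

\begin{fact}\label{trees}
The following hold in every meet-tree.
\be
\item If $u\leq v$ and $u\not\leq w$, then $v\wedge w=u\wedge w$.
\item Two of $u\wedge v$, $u\wedge w$, $v\wedge w$ are equal, and the third is greater than or equal to them. Hence the meet of finitely many elements is the meet of two of them.
\item \cite{Par82} The theory of the meet-tree is NIP.
\ee
\end{fact}

\section{Preliminaries}\label{prelim}

Our theory describes a tree with two kinds of leaves. A leaf of the first kind puts a label on every node below it, while a leaf of the second kind carries a single label of its own. The labelling is a generic binary function in the style of \cite{KrR18}, the usual source of TP$_2$ in an NSOP$_1$ theory. Here one of its arguments runs along a branch.

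The language $\CL$ has two sorts, $H$ and $\Lambda$. On $H$ it has the symbols of $\CL_0:=\{\wedge,P,Q\}$, where $P,Q$ are unary predicates. It also has a constant $0\in\Lambda$ and functions $f:H^2\to\Lambda$ and $g:H\to\Lambda$.

\begin{definition}\label{admissible}
An $\CL$-structure is {\em admissible} if:
\be
\item $H$ is a binary meet-tree, and $P,Q$ are disjoint sets of maximal elements;
\item $f(v,u)=0$ unless $v\in P$ and $u<v$; and
\item $g(v)=0$ unless $v\in Q$.
\ee
We call the elements of $P\cup Q$ {\em leaves}, and the other elements of $H$ {\em inner}.
\end{definition}

Admissibility is a universal condition. Note that no function leads from $\Lambda$ back to $H$, so $H(\la A\ra)$ is the closure of $H(A)$ under meets.

We will use two ways of enlarging a meet-tree. To {\em insert $w$ below $b$} is to add an element $w<b$ with $v<w$ for all old $v<b$. To {\em attach $e$ to $a$} is to add a maximal element $e>a$ which forms a new cone at $a$. The first operation preserves being binary, and so does the second if there was at most one cone at $a$.

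\begin{lemma}\label{ap}
The finite admissible structures form a uniformly locally finite Fra\"iss\'e class.
\end{lemma}
\begin{proof}
Uniform local finiteness follows from Fact \ref{trees}(2), and joint embedding is amalgamation over $\{0\}$. So let $A\subseteq B,B'$ be finite and admissible, with $B\cap B'=A$. It suffices to amalgamate the $\CL_0$-structures $H(B)$ and $H(B')$ over $H(A)$ without identifying any elements. For then we take $\Lambda(B)\cup\Lambda(B')$ as the second sort, and let $f$ and $g$ be $0$ wherever they are not yet defined.

Hence we may suppose that $A,B,B'$ are $\CL_0$-structures and that $B\neq\emptyset$. If $e$ is minimal in $B'\smallsetminus A$, then $A\cup\{e\}$ is closed under meets. Thus by induction on $|B'\smallsetminus A|$ we may also suppose that $B'=A\cup\{e\}$.

If $e$ lies below some element of $A$, then $e$ is inner and there is a least such element $a$. We insert $e$ below $a$ in $B$.

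If $A=\emptyset$, we insert a new inner $w$ below the least element of $B$, and attach $e$ to $w$.

In the remaining case let $a:=\max\{e\wedge a'\mid a'\in A\}$. Then $a\in A$ is inner, $a<e$, and the cone of $e$ at $a$ misses $A$. So $A$ has at most one cone at $a$. If every cone of $B$ at $a$ meets $A$, we attach $e$ to $a$. Otherwise let $b$ be the least element of a cone of $B$ at $a$ which misses $A$. We insert a new inner $w$ below $b$, and attach $e$ to $w$.

In each case the result satisfies Definition \ref{admissible}(1), and it has $B$ and $B'$ as substructures.
\end{proof}

{\bf From now on $T$ is the theory of the Fra\"iss\'e limit of this class, and $\CM\models T$.} By Fact \ref{fraisse}, $T$ is $\omega$-categorical and eliminates quantifiers, and every small admissible extension of a substructure of $\CM$ embeds into $\CM$ over that substructure. In particular, in any model of $T$ the sort $\Lambda$ is infinite, and at each inner element there are two cones, both containing inner elements.

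\begin{definition}
\be
\item A sequence of tuples is {\em $\CL_0$-indiscernible} over $C$ if the sequence of their $H$-coordinates is indiscernible over $H(C)$ for quantifier-free $\CL_0$-formulas.
\item Let $I=(a_n\mid n\in\mathbb Z)$ be indiscernible. The map $a_n\mapsto a_{n+1}$ induces an automorphism of $\la I\ra$, the {\em shift}. We write $\ker I$ for its set of fixed points.
\ee
\end{definition}

The first lemma is the standard behavior of mutually indiscernible sequences under NIP, applied to the tree.

\begin{lemma}\label{nip}
Let $(I_i\mid i<\omega_1)$ be mutually indiscernible sequences of finite tuples, and let $c$ be a finite tuple. Then some $I_i$ is $\CL_0$-indiscernible over $c$.
\end{lemma}
\begin{proof}
Since leaves are maximal, $P(x\wedge y)$ is equivalent to the conjunction of $x=y$ and $P(x)$, and likewise for $Q$. So by Fact \ref{trees}(3), every quantifier-free $\CL_0$-formula is a Boolean combination of NIP formulas, and hence is NIP.

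Suppose the lemma fails. Then there is a single quantifier-free $\CL_0$-formula $\chi$ and an infinite $S\subseteq\omega_1$ such that for each $i\in S$, there are increasing tuples $s_i^0,s_i^1$ of the same length from $I_i$ with $\models\chi(c,s^1_i)\wedge\neg\chi(c,s^0_i)$. By mutual indiscernibility, $(s_i^{\varepsilon(i)}\mid i\in S)\equiv(s_i^0\mid i\in S)$ for every $\varepsilon:S\to2$. Hence for each $\varepsilon$ there is $c_\varepsilon$ such that $\chi(c_\varepsilon,s_i^0)$ holds iff $\varepsilon(i)=1$. Thus $\chi$ has the independence property, a contradiction.
\end{proof}

The next lemma is our substitute for Kim's lemma. It says that once the tree part of $C$ is under control, the type of $C$ can be copied from one member of a sequence to the next, provided that $C$ meets the sequence only in its kernel.

\begin{lemma}\label{copying}
Let $I=(a_n\mid n\in\mathbb Z)$ be indiscernible, and let $C$ be a substructure of $\CM$ such that:
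\be
\item[(a)] $I$ is $\CL_0$-indiscernible over $C$;
\item[(b)] $H(\la Ca_0\ra)\cap H(\la Ca_1\ra)=H(C)$; and
\item[(c)] $C\cap\la I\ra\subseteq\ker I$.
\ee
Then there is $C'$ with $C'a_0\equiv Ca_0\equiv C'a_1$.
\end{lemma}
\begin{proof}
Put $N:=\la I\ra$, $W:=\la Ca_0\ra$, $H^*:=H(\la CI\ra)$, and $E_n:=H(\la Ca_n\ra)$. Let $\sigma$ be the shift of $N$. By (a), $\sigma$ extends to an $\CL_0$-automorphism of $H^*$ fixing $H(C)$ pointwise, which we also denote by $\sigma$. It maps $E_0$ onto $E_1$, and $H(N)$ onto itself.

We define a map $\tau$ on $W$ as follows. On $H(W)=E_0$, and on $\Lambda(W)\cap N$, we let $\tau$ agree with $\sigma$. On $\Lambda(C)$ it is the identity. The remaining elements of $\Lambda(W)$ are sent to pairwise distinct new objects. By (c), $\tau$ is well defined. It is injective as well. Indeed, if $e\in\Lambda(C)$ and $e'\in\Lambda(W)\cap N$ satisfy $e=\sigma(e')$, then $e\in C\cap N$ is fixed by $\sigma$, so $e=e'$. Note that $\tau$ fixes $C$ pointwise and that $\tau(a_0)=a_1$.

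Let $W_1$ be the admissible structure on $\tau(W)$ which makes $\tau$ an isomorphism, and let $f_1,g_1$ be its functions. As an $\CL_0$-structure, $H(W_1)$ is the substructure $E_1$ of $H^*$.

\medskip

\noindent {\em Claim \ref{copying}.1.} The function $f_1$ agrees with $f$ on $E_1^2\cap H(N)^2$ and on $E_1^2\cap E_0^2$. Likewise $g_1$ agrees with $g$ on $E_1\cap H(N)$ and on $E_1\cap E_0$.

\medskip

\noindent {\em Proof of Claim \ref{copying}.1.} Let $v,u\in E_0$, so that $f_1(\sigma v,\sigma u)=\tau f(v,u)$. If $\sigma v,\sigma u\in H(N)$, then $v,u\in H(N)$. Hence $f(v,u)\in W\cap N$, and
$$\tau f(v,u)=\sigma f(v,u)=f(\sigma v,\sigma u).$$
If $\sigma v,\sigma u\in E_0$, then both lie in $H(C)$ by (b). Hence $\sigma v=v$, $\sigma u=u$ and $f(v,u)\in C$, so again $\tau f(v,u)=f(\sigma v,\sigma u)$. The proof for $g$ is the same, with one argument in place of two.
\qed

\medskip

Now let $U$ have the sorts $H^*$ and $\Lambda(N)\cup\Lambda(W)\cup\Lambda(W_1)$. Interpret the binary function as $f$ on $H(N)^2\cup E_0^2$, as $f_1$ on $E_1^2$, and as $0$ elsewhere. Interpret the unary function in the same way. By the claim this is well defined. Moreover $U$ is admissible, and it has $N$, $W$ and $W_1$ as substructures. Embed $U$ into $\CM$ over $N$, and let $C'$ be the image of $C$. Due to quantifier elimination, the inclusion $W\subseteq U$ gives $C'a_0\equiv Ca_0$, and the isomorphism $\tau$ gives $C'a_1\equiv Ca_0$.
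\end{proof}

The last lemma holds in any theory. It isolates the part of an antichain tree that we will use.

\begin{lemma}\label{array}
Suppose that $\varphi(x,y)$ has ATP. Then for $i<\omega_1$ and $k<\omega$ there are sequences $S_i=(s_{i,n}\mid n\in\mathbb Z)$ and $R_{i,k}=(a_{i,k,n}\mid n\in\mathbb Z)$ such that:
\be
\item for every function $k:\omega_1\to\omega$, the concatenations $S_i+R_{i,k(i)}$ $(i<\omega_1)$ are mutually indiscernible;
\item for every $i$, the sequences $R_{i,k}$ $(k<\omega)$ are mutually indiscernible;
\item $\{\varphi(x,a_{i,k,0})\mid i<\omega_1,\ k<\omega\}$ is consistent; and
\item $\varphi(x,a_{i,k,0})\wedge\varphi(x,a_{i,k,1})$ is inconsistent for all $i,k$.
\ee
\end{lemma}
\begin{proof}
By compactness it is enough to treat $i<\omega$ and $|n|\leq m$, for each $m\geq1$. In a tree given by Fact \ref{modeling}, take for $s_{i,n}$ and $a_{i,k,n}$ the tuples with the indices
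$$\la i\ra\cat0^{m+n}\qquad\text{and}\qquad\la i\ra\cat0^{2m+1}\cat\la k\ra\cat0^{m+n},$$
respectively. Each sequence in (1) is indexed by a chain above $\la i\ra$, and each sequence in (2) by a chain above $\la i\ra\cat0^{2m+1}\cat\la k\ra$. In both cases, the meet and the lexicographic order of two nodes from different chains depend only on the two chains, and the meet lies strictly below both of them. So (1) and (2) follow from str-indiscernibility. The indices in (3) form an antichain, and the two indices in (4) are comparable.
\end{proof}

We refer to $S_i$ as a {\em trunk}, and to the $R_{i,k}$ as the {\em rows} above it.

\section{Kim-forking and the main theorem}\label{mainsec}

\begin{proposition}\label{natp}
$T$ is NATP.
\end{proposition}
\begin{proof}
Suppose that $\varphi(x,y)$ has ATP. We take sequences as in Lemma \ref{array}, and a finite tuple $c$ realizing the set in Lemma \ref{array}(3).

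There is $i$ such that $S_i+R_{i,k}$ is $\CL_0$-indiscernible over $c$ for {\em every} $k$. Otherwise we could choose for each $i$ some $k(i)$ for which this fails, and Lemma \ref{array}(1) would contradict Lemma \ref{nip}. We fix such an $i$ and drop it from the notation.

Consider the $\CL_0$-terms $t(x,y)$ in the $H$-coordinates of $x$ and $y$. Call $t$ {\em steady} if $t(c,s_n)$ does not depend on $n$, and let $K$ be the set of the values $t(c,s_0)$ of the steady terms. Then $K$ is finite, it is closed under meets, and it contains the $H$-coordinates of $c$. Hence $C:=\la cK\ra$ is finite and $H(C)=K$. It is essential that $C$ is defined from the trunk alone, so that it is the same for all rows.

\medskip

\noindent {\em Claim \ref{natp}.1.} For every $k$, conditions (a) and (b) of Lemma \ref{copying} hold for $C$ and $R_k$.

\medskip

\noindent {\em Proof of Claim \ref{natp}.1.} Since $S+R_k$ is $\CL_0$-indiscernible over $c$, the row $R_k$ is $\CL_0$-indiscernible over $cs_0$. As $K\subseteq\la cs_0\ra$, we get (a).

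By the same indiscernibility, $t(c,a_{k,n})=t(c,s_0)$ for every steady $t$ and every $n$. Hence $H(\la Ca_{k,n}\ra)=H(\la ca_{k,n}\ra)\supseteq K$. Now let $e$ belong to both $H(\la ca_{k,0}\ra)$ and $H(\la ca_{k,1}\ra)$, say $e=t(c,a_{k,0})=t'(c,a_{k,1})$. Each $s_n$ precedes $a_{k,1}$ in $S+R_k$, just as $a_{k,0}$ does. Therefore $t(c,s_n)=t'(c,a_{k,1})=e$ for all $n$. So $t$ is steady and $e\in K$. This shows (b).
\qed

\medskip

\noindent {\em Claim \ref{natp}.2.} For some $k$, condition (c) of Lemma \ref{copying} holds for $C$ and $R_k$.

\medskip

\noindent {\em Proof of Claim \ref{natp}.2.} Suppose that $e\in\la R_k\ra\cap\la R_{k'}\ra$, where $k\neq k'$. By Lemma \ref{array}(2), $R_k$ is indiscernible over $e$. So if $e=t(a_{k,n_1},\dots,a_{k,n_r})$ for an $\CL$-term $t$, then also $e=t(a_{k,n_1+1},\dots,a_{k,n_r+1})$. That is, $e\in\ker R_k$. It follows that any given element belongs to $\la R_k\ra\smallsetminus\ker R_k$ for at most one $k$. Since $C$ is finite and there are infinitely many rows, the claim follows.
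\qed

\medskip

For this $k$, Lemma \ref{copying} gives $c'$ with $c'a_{k,0}\equiv ca_{k,0}\equiv c'a_{k,1}$. Then $c'$ realizes $\varphi(x,a_{k,0})\wedge\varphi(x,a_{k,1})$, contradicting Lemma \ref{array}(4).
\end{proof}

We turn to Kim-forking. An {\em end} of a model $M$ is a nonempty downward closed chain in $H(M)$ which has no upper bound in $M$. Its elements are inner, since it has no greatest element.

\begin{remark}\label{ends}
\be
\item Every countable model $M$ has an end. To see this, enumerate $H(M)$ as $(m_n\mid n<\omega)$, and choose inner elements $\beta_0<\beta_1<\cdots$ of $M$ with $\beta_{n+1}\not\leq m_n$. This is possible because $m_n$ lies in at most one of the two cones at $\beta_n$. The downward closure of $\{\beta_n\mid n<\omega\}$ in $M$ is an end.
\item Let $E$ be an end of $M$, and suppose that $v>E$, meaning that $v$ lies above every element of $E$. Then $v\notin M$, and $v\not\leq m$ for all $m\in H(M)$. Given $m\in H(M)$, there is $\beta\in E$ with $\beta\not\leq m$, and then $v\wedge m=\beta\wedge m$ by Fact \ref{trees}(1). Thus $v\wedge m$ belongs to $E$ and does not depend on $v$. In particular, $m\leq v$ iff $m\in E$.
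\ee
\end{remark}

\begin{theorem}\label{main}
The $\omega$-categorical theory $T$ is NATP. Let $M$ be a model of $T$ which has an end, for instance any countable model. Then there are an element $b$ and a complete $1$-type $p\in S(Mb)$ such that $p$ Kim-forks over $M$, while $p$ does not divide over $M$. In particular $p$ does not Kim-divide over $M$.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{natp}. Fix an end $E$ of $M$. By Fact \ref{fraisse} there are an inner element $d$ and a leaf $b\in Q$ such that
$$E<d<b\qquad\text{and}\qquad\lambda:=g(b)\notin M.$$
Let $\theta(x,y)$ be the formula
$$f(x,x\wedge y)=g(y),$$
and put
$$p(x,b):=\{P(x),\ \theta(x,b)\}\cup\{\beta<x,\ f(x,\beta)=0\mid\beta\in E\}.$$

\medskip

\noindent {\em Claim \ref{main}.1.} If $(b_n\mid n<\omega)$ is $M$-indiscernible and $b_0\equiv_Mb$, then $\bigcup_{n<\omega}p(x,b_n)$ is consistent.

\medskip

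\noindent {\em Proof of Claim \ref{main}.1.} By Fact \ref{fraisse} there exist non-constant $M$-indiscernible sequences in $\tp(b/M)$, and their case gives the consistency of $p(x,b)$ itself. So we may assume that the $b_n$ are distinct.

The tree is binary and the $b_n$ are maximal. So by Fact \ref{trees}(2), for $i<j<k$ exactly one of the three meets of pairs from $b_i,b_j,b_k$ is strictly greater than the other two, and these two are equal. By indiscernibility, the position of the greatest meet does not depend on $i,j,k$. It cannot be $b_i\wedge b_k$, because the triples $(0,1,2)$, $(0,1,3)$ and $(1,2,3)$ would then give
$$b_1\wedge b_2=b_0\wedge b_1=b_1\wedge b_3>b_1\wedge b_2.$$
Hence it is always $b_j\wedge b_k$, or always $b_i\wedge b_j$.

By compactness and indiscernibility, it suffices to show for each $r\geq1$ that some $r$ of the types $p(x,b_n)$ are jointly consistent. After reversing the order of $b_0,\dots,b_r$ if necessary, we have
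$$b_i\wedge b_k=b_i\wedge b_j<b_j\wedge b_k\qquad\text{for }i<j<k\leq r.$$
Therefore the elements $u_i:=b_i\wedge b_r$ ($i<r$) are pairwise distinct. They lie above $E$, so they are not in $M$.

We now extend $\la Mb_0\dots b_r\ra$. Insert a new inner element $w$ below $b_r$, and attach a new leaf $e\in P$ to $w$. Then $e>E$, and $e\wedge b_i=u_i<e$ for $i<r$. Put $f(e,u_i):=g(b_i)$ for $i<r$, and let all other new values of $f$ and $g$ be $0$. The result is admissible, so it embeds into $\CM$ over $\la Mb_0\dots b_r\ra$. The image of $e$ realizes $p(x,b_i)$ for all $i<r$.
\qed

\medskip

\noindent {\em Claim \ref{main}.2.} $p(x,b)$ determines a complete type over $Mb$.

\medskip

\noindent {\em Proof of Claim \ref{main}.2.} Let $e$ realize $p(x,b)$, and put $u:=e\wedge b$. Since $e$ and $b$ are distinct leaves, $u$ is inner, $u<e$, and $E<u<b$. By Remark \ref{ends}(2), the set $H(M)\cup\{u,b,e\}$ is closed under meets, and its $\CL_0$-structure is determined.

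The values of $g$ at the new elements are $g(u)=g(e)=0$ and $g(b)=\lambda$. A value $f(v,v')$ can be nonzero only if $v\in P$ and $v'<v$. If $v\in M$, this forces $v'\in M$. Otherwise $v=e$ and $v'\in E\cup\{u\}$, and then the value is prescribed by $p$. So the structure $\la Mbe\ra$ is determined, and the claim follows from quantifier elimination.
\qed

\medskip

By the two claims, $p$ is a complete type which does not divide over $M$. Now consider the formulas
\begin{align*}
\varphi_0(x;d)&:\quad d\leq x,\\
\varphi_1(x;d,\lambda)&:\quad d\not\leq x\ \text{ and }\ f(x,x\wedge d)=\lambda.
\end{align*}
If $d\not\leq x$, then $x\wedge b=x\wedge d$ by Fact \ref{trees}(1). Hence
\begin{equation}\label{cover}
\theta(x,b)\models\varphi_0(x;d)\vee\varphi_1(x;d,\lambda).\tag{$*$}
\end{equation}
The following claim therefore finishes the proof.

\medskip

\noindent {\em Claim \ref{main}.3.} Each of $\varphi_0(x;d)$ and $\varphi_1(x;d,\lambda)$ $2$-divides along a coheir Morley sequence over $M$.

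\medskip

\noindent {\em Proof of Claim \ref{main}.3.} If $d'>E$ is inner and $\lambda'\in\Lambda\smallsetminus M$, then all values of $f$ and $g$ on $H(M)\cup\{d'\}$ which involve $d'$ are $0$. So $d'\lambda'\equiv_Md\lambda$, by Remark \ref{ends}(2) and quantifier elimination.

Choose an ultrafilter $\CU$ on $E\times\Lambda(M)$ which contains the set
$$\{(\beta,\mu)\mid\beta>\beta_0,\ \mu\neq\mu_0\}$$
for every $\beta_0\in E$ and $\mu_0\in\Lambda(M)$. For each $\beta\in E$ choose an inner $\beta^*\in H(M)\smallsetminus E$ with $\beta^*>\beta$. This is possible since $E$ meets only one of the two cones at $\beta$. Let $q_0$ be the global $\CU$-limit of the types of the pairs $(\beta^*,\mu)$, and let $q_1$ be that of the pairs $(\beta,\mu)$. Both are finitely satisfiable in $M$, and both extend $\tp(d\lambda/M)$ by the previous paragraph.

Let $(d_n\lambda_n\mid n<\omega)$ be Morley in $q_0$ over $M$. By Remark \ref{ends}(2), every $\beta^*$ is incomparable with $d_n$. Hence $d_m$ is incomparable with $d_n$ for $m>n$, and no $x$ lies above both. So $\{\varphi_0(x;d_n)\mid n<\omega\}$ is $2$-inconsistent.

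Next let $(d_n\lambda_n\mid n<\omega)$ be Morley in $q_1$ over $M$. Since $\beta<d_n$ and $\mu\neq\lambda_n$ for all $(\beta,\mu)\in E\times\Lambda(M)$, we have $d_m<d_n$ and $\lambda_m\neq\lambda_n$ for $m>n$. If $x$ satisfied both $\varphi_1(x;d_m,\lambda_m)$ and $\varphi_1(x;d_n,\lambda_n)$, then $d_m\not\leq x$, so that $x\wedge d_n=x\wedge d_m$ by Fact \ref{trees}(1). This would give $\lambda_n=\lambda_m$. So $\{\varphi_1(x;d_n,\lambda_n)\mid n<\omega\}$ is $2$-inconsistent.
\end{proof}

\begin{corollary}\label{consequences}
With the notation above, the following hold in the NATP theory $T$.
\be
\item The formula $\theta(x,b)$ Kim-forks over $M$, but does not Kim-divide over $M$.
\item Non-Kim-dividing fails extension: $p$ does not Kim-divide over $M$, but each of its extensions to a complete type over $Mbd$ does.
\item There is no witness of Kim-dividing for $\tp(d\lambda/M)$, even among arbitrary $M$-indiscernible sequences.
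\ee
\end{corollary}
\begin{proof}
(1) and (2) follow from \eqref{cover} and the claims above. For (3), suppose that $(d_n\lambda_n\mid n<\omega)$ is a witness. By Ramsey's theorem and compactness there are $b_n$ such that $(b_nd_n\lambda_n\mid n<\omega)$ is $M$-indiscernible and $b_0d_0\lambda_0\equiv_Mbd\lambda$. By Claim \ref{main}.1 some $e$ satisfies $\theta(x,b_n)$ for all $n$. By \eqref{cover}, $e$ satisfies one of $\varphi_0(x;d_n)$ and $\varphi_1(x;d_n,\lambda_n)$ for infinitely many $n$. Then by indiscernibility that formula is consistent along the whole sequence, although it Kim-divides by Claim \ref{main}.3. This is a contradiction.
\end{proof}

\section{Discussion}\label{discussion}

\begin{remark}
\be
\item Theorem \ref{main} shows that quasi-dividing cannot be improved to dividing in the theorem of \cite{KL25} quoted at the beginning. In our example four conjugates suffice for quasi-dividing. Choose $b_0,\dots,b_3\equiv_Mb$ with distinct labels $g(b_i)$, such that $b_0\wedge b_1$ and $b_2\wedge b_3$ are incomparable. Any $x$ fails to lie above one of these two meets, say $b_0\wedge b_1\not\leq x$. Then $x\wedge b_0=x\wedge b_1$, so $\theta(x,b_0)$ and $\theta(x,b_1)$ cannot both hold. The proof of Claim \ref{main}.1 shows that four members of an indiscernible sequence are never arranged in this way.

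\item Conant and Kruckman \cite{CoKr24} found an NSOP$_1$ theory in which a complete type forks but does not divide over a model. Their type does not Kim-fork, since Kim-forking implies dividing over models in every NSOP$_1$ theory. Theorem \ref{main} shows that even this implication is lost in NATP.

\item The trunk cannot be omitted from the proof of Proposition \ref{natp}, because $T$ has TP$_2$. If $u_0<u_1<\cdots$ are inner and $\lambda_0,\lambda_1,\dots$ are distinct, then the formulas $f(x,u_k)=\lambda_n$ form an array with $2$-inconsistent rows and consistent paths. In that array each row contributes its own steady element $u_k$, so no single finite $C$ serves all the rows. The general strategy of proving NATP by making a chain indiscernible over a conjugate of the realization comes from the criterion in \cite{AKL23}.
\ee
\end{remark}

It follows from Corollary \ref{consequences} that a theory of independence for NATP theories has to be built on Kim-forking, and cannot be reduced to dividing along well-chosen sequences. Theorem \ref{main} does not decide the following.

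\begin{question}
Let $T'$ be an NATP theory and let $M\models T'$.
\be
\item Does Kim-forking satisfy the chain condition over $M$? That is, if $\varphi(x,b_0)$ does not Kim-fork over $M$ and $(b_n\mid n<\omega)$ is Morley in an $M$-invariant type, must $\varphi(x,b_0)\wedge\varphi(x,b_1)$ fail to Kim-fork over $M$?
\item Can Kim-forking over $M$ be characterized by inconsistency along tree-indexed families of parameters, in place of sequences?
\ee
\end{question}

\end{document}
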